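\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\Pi^0_3}
\newcommand{\bpt}{\mathbf{\Pi}^0_3}
\renewcommand{\epsilon}{\varepsilon}

\title{Normal Numbers, the Borel Hierarchy\\ and the Parallelogram Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Becher, Heiber and Slaman that absolute normality is
complete for the class $\bpt$ and for its effective counterpart $\pt$. The reduction chooses one
binary digit at a time, and normality to all bases comes from two geometric series and the
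parallelogram law.
\end{abstract}

\section{Introduction}

How much work does it take to locate absolute normality in the Borel hierarchy? Answering a question
of Kechris, Ki and Linton~\cite{KL} showed that normality to one base is $\bpt$-complete. Becher,
Heiber and Slaman~\cite{BHS} settled the case of all bases at once. They turn each $\pt$ sentence
into a computable real that is normal to every base if the sentence is true, and to no base if it is
false. Their proof maintains chains of nested intervals, one interval per base, refines them by means
of a tail estimate for digit counts, and tracks discrepancies through three sequences of parameters.
The theorem also follows from a more general one of Becher and Slaman~\cite{BS}, which rests on
Schmidt's estimates for multiplicatively independent bases.

We prove the full theorem using only dyadic intervals, with no counting of blocks and no estimate of
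the measure of an exceptional set. To each dyadic interval we attach one vector that records the
exponential sums of its points in all bases. The two halves of the interval move this vector by
opposite amounts of norm less than~$1$, so one of them adds less than~$1$ to its squared norm. Taking
that half at all steps outside a set of density zero yields an absolutely normal number. The other
steps are free to encode the sentence. The only result on normal numbers that we quote is their
textbook characterization by Weyl's criterion.

The ingredients have precedents. We keep from~\cite{BHS} the division into two reductions and the
dichotomy that links them. Choosing digits to keep a sum of squared exponential sums small is an idea
of Schmidt~\cite{Schmidt}, who works with long blocks; see also~\cite{BS,Scheerer}. Lutz and
Mayordomo~\cite{LM} choose single bits against one martingale for all bases, which they obtain from
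betting strategies by a change of base. The coordinates of our vector are difference quotients of
Weierstrass functions, and these are well known in analysis to form martingales with bounded
increments; see~\cite{Makarov,Llorente}. The choice of a half is the greedy rule of vector balancing;
see~\cite{Spencer}. Martin~\cite{Martin} destroys normality by close rational approximations, and
Jackson, Mance and Vandehey~\cite{JMV} do so within a reduction. Our contribution is the proof
obtained by combining these ideas.

\section{Preliminaries}

\noindent{\bf Notation.}
We write $\N=\{0,1,2,\dots\}$ and $e(t)=e^{2\pi it}$. The integers $b\geq2$ are called \emph{bases}.
For $n\geq1$, the $n$th digit in base~$b$ of a real $R$ is $\lfloor b^nR\rfloor \bmod b$. A
\emph{dyadic interval} has the form $[a2^{-n},(a+1)2^{-n})$ with $a,n\in\N$ and $a<2^n$. Its
\emph{halves} are its two dyadic subintervals of length $2^{-n-1}$.

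\subsection{On normal numbers}

\begin{definition}
A real is \emph{simply normal} to base $b$ if each of $0,\dots,b-1$ has limiting frequency $1/b$
among its digits in that base. It is \emph{normal} to base $b$ if it is simply normal to each of
$b,b^2,b^3,\dots$ It is \emph{absolutely normal} if it is normal to all bases, and \emph{absolutely
abnormal} if it is normal to none.
\end{definition}

We use one test for normality and one for its failure. The first is Weyl's criterion, combined with
Wall's theorem that normality of $R$ to base $b$ amounts to uniform distribution of
$(b^kR)_{k\geq0}$ modulo one.

\begin{lemma}[Chapter 1, Sections 2 and 8 in \cite{KN}]\label{weyl}
A real $R$ is normal to base $b$ if and only if, for every integer $h\geq1$,
\[
\lim_{L\to\infty}\frac1L\sum_{k=0}^{L-1}e(hb^kR)=0.
\]
\end{lemma}

\begin{lemma}\label{runs}
Let $R$ be a real, $b$ a base and $\epsilon>0$. Suppose that for infinitely many powers $Q$ of~$b$
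there is an integer $a$ with $|R-a/Q|<Q^{-1-\epsilon}$. Then $R$ is not simply normal to base~$b$.
\end{lemma}

\begin{proof}
Let $Q=b^m$ be such a power. For $1\leq i\leq\epsilon m$ we have $|b^{m+i}R-ab^i|<1$. So the digits
of $R$ at positions $m+1,\dots,m+\lfloor\epsilon m\rfloor$ are all $0$ if $R\geq a/Q$, and all $b-1$
otherwise. Simple normality would give each digit only $\epsilon m/b+o(m)$ occurrences at these
positions.
\end{proof}

\subsection{On descriptive set theory}

A subset of $\R$ or of Baire space $\N^\N$ is $\bpt$ if it equals $\bigcap_u\bigcup_v F_{u,v}$ for
closed sets $F_{u,v}$, where $u,v\in\N$. It is $\pt$ if, in addition, an algorithm given $u$ and $v$
can list basic open sets whose union is the complement of $F_{u,v}$. A set $A\subseteq\R$ is
\emph{$\bpt$-hard} if every $\bpt$ subset of $\N^\N$ is the preimage of $A$ under a continuous map;
see~\cite{Kechris}. It is \emph{$\pt$-hard} if every $\pt$ subset of $\N^\N$ is its preimage under a
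computable map. A hard set that lies in the class is \emph{complete}.

A \emph{$\pt$ sentence} of first-order arithmetic has the form
$\forall u\,\exists v\,\forall w\ \theta(u,v,w)$, where $\theta$ has only bounded quantifiers. All we
use about $\theta$ is that it is decidable. The $\pt$ subsets of $\N^\N$ are those of the form
\begin{equation}\label{form}
\{X:\forall u\,\exists v\,\forall w\ \theta(u,v,w,X)\},
\end{equation}
where $\theta$ is decided by an algorithm with oracle $X$ that always halts. Allowing a fixed
additional oracle gives the $\bpt$ subsets.

\section{Main Theorem}

The upper bound on the complexity can be read from Weyl's criterion.

\begin{lemma}\label{upper}
Normality to a given base and absolute normality are $\pt$ properties of reals.
\end{lemma}

\begin{proof}
By Lemma~\ref{weyl}, $R$ is normal to base $b$ exactly when
\[
\forall h,p\geq1\ \ \exists L_0\ \ \forall L\geq L_0\quad
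\Bigl|\sum_{k=0}^{L-1}e(hb^kR)\Bigr|\leq L/p .
\]
The inequality defines an effectively closed set of reals, uniformly in $b,h,p,L$. For absolute
normality, add $b$ to the first quantifier.
\end{proof}

The lower bound comes from the main theorem of~\cite{BHS}. Our statement is slightly stronger than
the original, since in the false case it excludes even simple normality.

\begin{theorem}\label{main}
From a $\pt$ sentence $\varphi$ of first-order arithmetic one can compute an index for the binary
expansion of a computable real $R\in[0,1)$ with the following properties.
\begin{enumerate}
\item If $\varphi$ is true, $R$ is absolutely normal.
\item If $\varphi$ is false, $R$ is simply normal to no base, and hence is absolutely abnormal.
\end{enumerate}
\end{theorem}

Relativizing the proof gives the completeness theorems of~\cite{BHS} and~\cite{KL}.

\begin{corollary}\label{all}
The absolutely normal numbers form a set that is both $\pt$-complete and $\bpt$-complete.
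\end{corollary}

\begin{corollary}\label{one}
The same holds for the numbers normal to any one given base.
\end{corollary}

The three statements are proved in Section~\ref{end}.

\section{Proofs}

The first reduction turns a sentence into a sequence of bases, which tends to infinity exactly when
the sentence is true. The second turns any sequence of bases into a real.

\subsection{The first reduction}

\begin{definition}\label{first}
Given $\varphi=\forall u\,\exists v\,\forall w\ \theta(u,v,w)$, let
\[
W=\{(b,t)\in\N^2:\ b\geq2\ \text{ and }\
\exists u\leq b\ \forall v<t\ \exists w\ \neg\theta(u,v,w)\}.
\]
This set is computably enumerable, uniformly in $\varphi$, and it is infinite because it contains
$(b,0)$ for every base $b$. The \emph{first reduction} enumerates $W$ without repetitions and outputs
the sequence $f=(f_j)_{j\geq0}$ of first coordinates.
\end{definition}

\begin{lemma}\label{dichotomy}
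If $\varphi$ is true, $f_j\to\infty$. If $\varphi$ is false, every sufficiently large base occurs
infinitely often in $f$.
\end{lemma}

\begin{proof}
If $\varphi$ is true, choose for each $u$ a number $v_u$ such that $\forall w\,\theta(u,v_u,w)$. Then
$(b,t)\in W$ implies $t\leq\max_{u\leq b}v_u$, so each base occurs only finitely often in $f$. If
$\varphi$ is false, choose $u$ such that $\forall v\,\exists w\,\neg\theta(u,v,w)$. Then $(b,t)\in W$
for every base $b\geq u$ and every~$t$.
\end{proof}

\subsection{The second reduction}

We begin by averaging every term of the infinite Weyl sum over an interval.

\begin{definition}
For a dyadic interval $I$ of length $2^{-n}$, a base $b$ and an integer $h\geq1$, let
\[
m_I(t)=2^n\int_I e(ty)\,dy
\qquad\text{and}\qquad
M_{b,h}(I)=\sum_{k=0}^{\infty}m_I(hb^k).
\]
\end{definition}

Averaging hardly changes the terms of frequency below $2^n$ and almost erases the others. This is the
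one analytic estimate that we need.

\begin{lemma}\label{estimate}
Let $I$ be a dyadic interval of length $2^{-n}$. The series $M_{b,h}(I)$ converges absolutely and,
for every $R\in I$,
\[
\Bigl|\,M_{b,h}(I)-\sum_{k\geq0:\ hb^k\leq2^n}e(hb^kR)\Bigr|\leq14 .
\]
\end{lemma}

\begin{proof}
For $t>0$ we have
\begin{equation}\label{two}
|m_I(t)-e(tR)|\leq2\pi\,\frac{t}{2^n}
\qquad\text{and}\qquad
|m_I(t)|\leq\frac1\pi\,\frac{2^n}{t}.
\end{equation}
The first bound holds because $|e(ty)-e(tR)|\leq2\pi t|y-R|$, and the second by evaluating the
integral. Use the first for $t=hb^k\leq2^n$ and the second for $t=hb^k>2^n$. The numbers $hb^k/2^n$
form a geometric progression of ratio at least~$2$. Those not exceeding $1$ add up to at most~$2$,
and so do the reciprocals of the rest. The total error is thus at most $4\pi+2/\pi<14$.
\end{proof}

Consider the Hilbert space of complex families $z=(z_{b,h})_{b\geq2,\,h\geq1}$ for which
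\[
\|z\|^2=\sum_{b\geq2}\sum_{h\geq1}16^{-b-h}\,|z_{b,h}|^2
\]
is finite. The weights add up to $1/3600$, so $\|z\|\leq\frac1{60}\sup_{b,h}|z_{b,h}|$. Let $M(I)$ be
the family with coordinates $M_{b,h}(I)$. It belongs to this space, since Lemma~\ref{estimate} gives
$|M_{b,h}(I)|\leq n+15$. This bound and the second one in~\eqref{two} control the tails of all the
series explicitly. Hence $\|M(I)\|^2$ can be computed from $I$ to any prescribed precision.

\begin{lemma}\label{balance}
Let $I$ be a dyadic interval.
\begin{enumerate}
\item Each half $J$ of $I$ satisfies $\|M(J)-M(I)\|<1$.
\item From $I$ one can compute a half $J$ such that $\|M(J)\|^2<\|M(I)\|^2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ have length $2^{-n}$. Apply Lemma~\ref{estimate} to $I$ and to $J$ with the same point
$R\in J$. The two finite sums differ by the terms with $2^n<hb^k\leq2^{n+1}$, and there is at most
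one such term. So $|M_{b,h}(J)-M_{b,h}(I)|\leq14+1+14$ for all $b$ and $h$, and
$\|M(J)-M(I)\|\leq29/60$. This proves~(1).

An average over $I$ is the mean of the averages over its halves $J$ and $J'$. Hence $M(J)=M(I)+D$ and
$M(J')=M(I)-D$ for a vector $D$ with $\|D\|<1$. By the parallelogram law,
\[
\tfrac12\bigl(\|M(J)\|^2+\|M(J')\|^2\bigr)=\|M(I)\|^2+\|D\|^2<\|M(I)\|^2+1 .
\]
So some half satisfies the inequality in~(2). As the inequality is strict, we find one by
approximating the three squared norms until it is confirmed for $J$ or for $J'$.
\end{proof}

Fix an algorithm for Lemma~\ref{balance}(2) and call its output the \emph{balanced half} of $I$.

\begin{lemma}\label{density}
Let $I_0=[0,1)$, let each $I_{n+1}$ be a half of $I_n$, and let $R$ belong to every $I_n$. Let $s_n$
be the number of $i<n$ for which $I_{i+1}$ is not the balanced half of $I_i$. If $s_n=o(n)$, then $R$
is absolutely normal.
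\end{lemma}

\begin{proof}
We claim that $\|M(I_n)\|\leq\sqrt n+s_n$. This holds for $n=0$ because $M(I_0)=0$. A step to the
balanced half preserves it, because $(\sqrt n+s_n)^2+1\leq(\sqrt{n+1}+s_n)^2$. Any other step adds
$1$ to $s_n$ and, by Lemma~\ref{balance}(1), less than $1$ to the norm. The claim follows by
induction.

Fix $b$ and $h$. Given $L\geq1$, choose $n$ with $hb^{L-1}\leq2^n<hb^L$, which is possible since
$b\geq2$. By Lemma~\ref{estimate} and the claim,
\[
\Bigl|\sum_{k=0}^{L-1}e(hb^kR)\Bigr|\leq|M_{b,h}(I_n)|+14\leq4^{b+h}(\sqrt n+s_n)+14 .
\]
Since $n/L\to\log_2b$, the right side is $o(L)$. Now apply Lemma~\ref{weyl}.
\end{proof}

The construction proceeds in rounds, each of which doubles the number of known binary digits.
Round~$j$ spends about a fraction $1/f_j$ of its steps approaching a rational whose denominator is a
power of $f_j$.

\begin{definition}\label{second}
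Let $f=(f_j)_{j\geq0}$ be a sequence of bases. Put $I_0=[0,1)$ and $I_1=[0,1/2)$, and perform the
following rounds for $j=0,1,2,\dots$
\medskip

\noindent\emph{Round $j$.} Let $N=2^j$ and $b=f_j$. Let $Q$ be the least power of $b$ with
$Q\geq2^{N+1}$, and let $a/Q$ be the least integer multiple of $1/Q$ in $I_N$. For $n=N,\dots,2N-1$,
let
\[
I_{n+1}=
\begin{cases}
\text{the half of $I_n$ that contains $a/Q$}&\text{if }n<N+N/b,\\
\text{the balanced half of $I_n$}&\text{otherwise.}
\end{cases}
\]
The \emph{second reduction} maps $f$ to the real $R_f$ common to all the intervals $I_n$.
\end{definition}

The left half of $I_N$ has length at least $1/Q$, so $a/Q$ exists and lies in that half. Thus every
round begins with a left half, whose closure is contained in $I_N$. It follows that the intervals
have exactly one common point. Its $(n+1)$st binary digit is $0$ or $1$ according as $I_{n+1}$ is the
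left or the right half of $I_n$. So a single algorithm computes the binary expansion of $R_f$
from~$f$, for every $f$.

\begin{lemma}\label{normal}
If $f_j\to\infty$, then $R_f$ is absolutely normal.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Round $j$ departs from the balanced half at most $\lceil2^j/f_j\rceil$ times, and
this is at most $\epsilon2^j$ for all large $j$. Hence, in the notation of Lemma~\ref{density},
\[
s_n\leq C+\epsilon\sum_{j:\ 2^j<n}2^j\leq C+2\epsilon n
\]
for a constant $C$ independent of $n$. So $s_n=o(n)$, and that lemma applies.
\end{proof}

\begin{lemma}\label{abnormal}
If every sufficiently large base occurs infinitely often in $f$, then $R_f$ is simply normal to no
base.
\end{lemma}

\begin{proof}
Fix a base $r$ and a power $b$ of $r$ that occurs infinitely often in $f$. In a round with $f_j=b$,
both $R_f$ and $a/Q$ lie in $I_{N+\lceil N/b\rceil}$, and $Q<b\,2^{N+1}$ by minimality. Therefore
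\[
|R_f-a/Q|<2^{-N(1+1/b)}<(2b/Q)^{1+1/b},
\]
which is less than $Q^{-1-1/(2b)}$ once $Q$ is large. The denominators $Q$ of these rounds are powers
of $r$ and tend to infinity. By Lemma~\ref{runs}, $R_f$ is not simply normal to base~$r$.
\end{proof}

\subsection{Proof of the main theorem and corollaries}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Obtain $f$ from $\varphi$ by Definition~\ref{first}, and let $R=R_f$. Composing the two algorithms
gives, computably in $\varphi$, an index for the binary expansion of $R$. Property~(1) follows from
Lemmas~\ref{dichotomy} and~\ref{normal}, and property~(2) from Lemmas~\ref{dichotomy}
and~\ref{abnormal}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{all} and~\ref{one}]
Let $A$ be the set of absolutely normal numbers, or the set of numbers normal to a given base. By
Lemma~\ref{upper}, $A$ is $\pt$, and so also $\bpt$.

Let $B\subseteq\N^\N$ be a $\pt$ set, written as in~\eqref{form}. For $X\in\N^\N$, apply
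Definition~\ref{first} to $\theta(u,v,w,X)$, using $X$ as an oracle. This yields an infinite sequence
of bases $f(X)$, uniformly computable from $X$, and the proof of Lemma~\ref{dichotomy} is unchanged.
Lemmas~\ref{normal} and~\ref{abnormal} do not require $f$ to be computable. So $R_{f(X)}$ is
absolutely normal for $X\in B$ and absolutely abnormal for $X\notin B$. Thus $B$ is the preimage of
$A$ under the computable map $X\mapsto R_{f(X)}$.

If $B$ is $\bpt$, run the same algorithm with the fixed additional oracle. Each binary digit of
$R_{f(X)}$ is still determined by a finite initial segment of $X$, so the map is continuous.
\end{proof}

\end{document}
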